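\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the face cover bound for $\ell_1$ embeddings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a weighted plane graph with a set of terminals lying on $\gamma$ of its faces. Filtser [SODA20] proved that the terminals embed into $\ell_1$ with distortion $O(\sqrt{\log\gamma})$, and that such an embedding can be found in polynomial time. His proof builds on four earlier embedding theorems and on an interpolation between distance scales. We give a short elementary proof that needs none of these. We fix one shortest path tree and choose a suitable subtree $B$. Once the edges of $B$ are given weight zero, the terminals embed into $\ell_1$ isometrically, by an explicit formula. The distance lost in this step is recovered from distances to the root and to separator paths. The construction is deterministic.
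\end{abstract}

\section{Introduction}\label{sec:intro}

Embeddings of graph metrics into $\ell_1$ govern the gap between multicommodity flows and cuts, and they underlie approximation algorithms for the sparsest cut problem \cite{LLR95,GNRS04}. Let $G=(V,E,w)$ be a weighted graph with shortest path metric $d$, and let $K\subseteq V$ be a set of \emph{terminals}. A map $f:K\to\ell_1$ has \emph{distortion} at most $D$ if, after rescaling,
\[
d(x,y)\le\|f(x)-f(y)\|_1\le D\cdot d(x,y)\qquad\text{for all }x,y\in K~.
\]

Suppose that $G$ is drawn in the plane. A \emph{face cover} is a collection of faces whose boundaries together contain $K$, and $\gamma=\gamma(G,K)$ denotes the size of a smallest one. For $\gamma=1$ the terminals embed isometrically \cite{OS81,HST88}. For larger $\gamma$, the bound on the distortion went from $2^{O(\gamma)}$ \cite{LS09} to $3\gamma$ \cite{CSW13}, then to $O(\log\gamma)$ \cite{KLR19}, and then to $O(\sqrt{\log\gamma})$ in a paper of Filtser \cite{Fil20}. The last bound contains, as the case $K=V$, Rao's $O(\sqrt{\log n})$ bound for $n$-vertex planar graphs \cite{Rao99}. Our purpose is to give a simple proof of Filtser's theorem. (We write $\log2\gamma$ so as to include $\gamma=1$.)

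\begin{theorem}[\cite{Fil20}]\label{thm:main}
For every weighted plane graph $G=(V,E,w)$ and terminal set $K\subseteq V$, the terminals embed into $\ell_1$ with distortion $O(\sqrt{\log 2\gamma(G,K)})$. Such an embedding can be computed in polynomial time.
\end{theorem}

The existence of the embedding is proved from scratch, using only the Jordan curve theorem and the duality of spanning trees in plane graphs. The algorithm is deterministic. Like the one in \cite{Fil20}, it begins by calling Frederickson's algorithm \cite{Fre91} to find a small face cover.

For the application to sparsest cut, the expansion must be bounded on all of $V$. In \cite{Fil20} this is obtained through Lipschitz extension \cite{LN05}. Here it takes a few more lines and the classical theorem for one face (Section~\ref{sec:extension}).

\begin{corollary}[\cite{Fil20}]\label{cor:all}
In the setting of Theorem~\ref{thm:main}, one can compute in polynomial time a map $f:V\to\ell_1$ that is $O(\sqrt{\log2\gamma(G,K)})$-Lipschitz on $V$ and does not contract any pair of terminals.
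\end{corollary}

\subsection{Technical Ideas}\label{sec:ideas}

We keep the outline of \cite{Fil20}. Shortest paths are removed from $G$ in $O(\log\gamma)$ rounds. One embedding handles the pairs that are close to the set $B$ of removed vertices, and a second one handles the remaining pairs. Both embeddings become much simpler if all the paths are taken from \emph{one} shortest path tree, with root $r$, so that $B$ is a subtree.

The first embedding in \cite{Fil20} is that of Abraham, Filtser, Gupta and Neiman \cite{AFGN22}. It locates a vertex by its distance to a path and its distance to the root of that path. Each path has its own root, so the second quantity has to be cut off at the boundary of a cluster. The main work of \cite{AFGN22} is to do this, using random sawtooth functions at all scales. With a common root there is nothing to cut off: the single coordinate $d(\cdot,r)$ measures position along all the paths at once.

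The second embedding in \cite{Fil20} treats each component of $G\setminus B$ separately, and must fade to zero near $B$. It is assembled from stochastic embeddings of a face into outerplanar graphs \cite{EGK14} and of those into trees \cite{GNRS04}, the embedding of treewidth-$2$ graphs \cite{CJLV08}, and an interpolation between scales. We instead give the edges of $B$ weight zero. This leaves the drawing unchanged, so each face still embeds isometrically in the new metric. As $B$ is connected, it now behaves as one point, which we send to the origin. The fading is then automatic. It remains to make sure that $B$ meets every face of the cover and separates these faces from each other. The dual tree shows that it suffices for $B$ to contain a certain set of fewer than $2\gamma$ vertices.

\subsection{Related Work}

Several ingredients are borrowed. The truncated distance to a path in Lemma~\ref{lem:near}, including its factor $2$, comes from \cite{AFGN22}, and so does the idea of looking at the first path that passes close to a pair. Lemma~\ref{lem:separator} is the separator of Lipton and Tarjan \cite{LT79} in the form given by Thorup \cite{Tho04}. Krauthgamer, Lee and Rika \cite{KLR19} already joined the faces of the cover by shortest paths from a common root. They cut the graph open along these paths and applied a stochastic embedding of Sidiropoulos \cite{Sid10}. Lemma~\ref{lem:face} is the classical result for one face \cite{OS81,HST88}. Its proof combines the Monge property of distances on a face (see, e.g., \cite{CO20}) with the known decomposition of Kalmanson metrics into interval cuts \cite{BD92,CFT96,CF98}. We prove both lemmas for completeness. To our knowledge, what is new is the way the two simplifications of Section~\ref{sec:ideas} are used to remove the sawtooth functions and the truncated embeddings.

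\subsection{Work Subsequent to the Face Cover Bound}

Kumar \cite{Kum22} gave a non-expansive embedding with constant contraction on all pairs that share a face. In September 2026, a preprint of OpenAI \cite{Ope26} proved the planar case of the conjecture of \cite{GNRS04}: all planar metrics embed into $L_1$ with constant distortion. That theorem, which is stated as an existence result, gives a stronger distortion bound than Theorem~\ref{thm:main}. Its proof also uses the distance from one root as a height function, but it is a long randomized construction that updates two systems of cuts scale by scale. We use neither result. Our contribution is the simplicity of the proof, and not a better bound.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E,w)$ is a simple connected plane graph with $n\ge3$ vertices and non-negative edge weights. Distinct vertices may be at distance zero. We identify paths, subtrees and faces with their vertex sets when convenient, and write $d(v,A)=\min_{a\in A}d(v,a)$. The function $d(\cdot,A)$ is $1$-Lipschitz. Concatenation of maps is denoted by $\oplus$.

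Fix a vertex $r$ and a shortest path tree $T$ rooted at $r$. A \emph{root path} is the path in $T$ from $r$ to some vertex, and a \emph{rooted subtree} is a non-empty union of root paths. Put $\rho(v)=d(v,r)$. Then
\begin{equation}\label{eq:height}
d(p,q)=|\rho(p)-\rho(q)|\qquad\text{whenever $p$ and $q$ lie on one root path.}
\end{equation}

The duals $e^*$ of the edges $e\notin T$ form a spanning tree $T^*$ of the dual graph; its nodes are the faces of $G$. The next fact holds for any rooted spanning tree of any connected plane graph.

\begin{fact}\label{fact:dual}
Let $e\notin T$, and let $F,F'$ be faces in different components of $T^*\setminus e^*$. Then every path in $G$ from $F$ to $F'$ meets the root path of an endpoint of $e$.
\end{fact}
\begin{proof}
The unique cycle in $T+e$ is crossed by $e^*$ and by no other edge of $T^*$. Hence $F$ and $F'$ lie on opposite sides of this cycle, and the path contains one of its vertices. All of these vertices lie on the two root paths.
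\end{proof}

\begin{lemma}[\cite{LT79,Tho04}]\label{lem:separator}
For every $A\subseteq V$ there are three root paths after whose deletion each connected component contains at most $|A|/2$ vertices of $A$.
\end{lemma}
\begin{proof}
Weights play no role here, so we may add edges, keeping $T$, until every face is a triangle. Charge each vertex of $A$ to a triangle containing it. Let $t$ be a centroid of $T^*$, so that each component of $T^*\setminus t$ carries charge at most $|A|/2$. Delete the root paths of the three corners of $t$. A surviving vertex is not charged to $t$. By Fact~\ref{fact:dual}, applied to a side of $t$, two surviving vertices charged to different components of $T^*\setminus t$ are now disconnected.
\end{proof}

\section{Embedding Near a Rooted Subtree}\label{sec:near}

This section takes care of pairs that are close to a subtree. We may prescribe a set $M$ of vertices that the subtree must contain, at a cost of $O(\sqrt{\log|M|})$ in the expansion.

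\begin{lemma}\label{lem:near}
Let $M\subseteq V$ and let $k\ge1$ be an integer with $|M|<2^k$. There are a rooted subtree $B\supseteq M$ and a map $\varphi:V\to\R^{N}$, with $N=O(kn)$, such that for all $x,y\in V$:
\begin{enumerate}
\item $\|\varphi(x)-\varphi(y)\|_2\le\sqrt{26k+1}\cdot d(x,y)$.
\item $d(x,y)\le4\,d(x,B)+15\,\|\varphi(x)-\varphi(y)\|_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We grow rooted subtrees $\{r\}=B_0\subseteq B_1\subseteq\dots\subseteq B_k=B$. The components of $G\setminus B_j$ are the \emph{clusters of level $j$}. For each such cluster $X$, with $j<k$, apply Lemma~\ref{lem:separator} in $G$ to the set $M\cap X$, and let $\cP_X$ consist of those of the three paths that meet $X$. We obtain $B_{j+1}$ by adding all these paths to $B_j$. A cluster of level $j+1$ inside $X$ avoids all three paths, so it contains at most $|M\cap X|/2$ vertices of $M$. Thus no cluster of level $k$ meets $M$, that is, $M\subseteq B$. Note that the part of a root path outside $B_j$ is a subpath. Hence a path in $\cP_X$ meets no other cluster of level $j$.

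The first coordinate of $\varphi$ is $\rho$. The others are
\[
h_X(v)=d(v,V\setminus X)\qquad\text{and}\qquad\varphi_{X,P}(v)=\min\{d(v,P),\,2h_X(v)\}~,
\]
for every level $j<k$, every cluster $X$ of level $j$, and every $P\in\cP_X$.

\paragraph{Expansion.} The functions $\rho$ and $h_X$ are $1$-Lipschitz, and $\varphi_{X,P}$ is $2$-Lipschitz. The coordinates of a cluster vanish outside it. So at each level at most two clusters contribute to $\|\varphi(x)-\varphi(y)\|_2^2$, and each contributes at most $(1+3\cdot2^2)\,d(x,y)^2$. This gives the first property.

\paragraph{Contraction.} Let $\delta=\|\varphi(x)-\varphi(y)\|_\infty$ and $s=\max\{d(x,B),3\delta\}$. We claim that some root path $P$ satisfies
\begin{equation}\label{eq:close}
d(x,P)\le s\qquad\text{and}\qquad d(y,P)\le s+\delta~.
\end{equation}
If $\rho(x)\le s$, then $\rho(y)\le s+\delta$ and we take $P=\{r\}$. Otherwise there is a level $j<k$ with $d(x,B_j)>s\ge d(x,B_{j+1})$. Let $X$ be the cluster of level $j$ containing $x$. A path that leaves $X$ enters $B_j$, so $h_X(x)>s$. The vertex of $B_{j+1}$ closest to $x$ therefore lies in $X$, and hence on some $P\in\cP_X$. Thus $d(x,P)\le s$. Comparing the coordinates of $x$ and $y$, we get
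\[
\varphi_{X,P}(y)\le\varphi_{X,P}(x)+\delta\le s+\delta
\qquad\text{and}\qquad
2h_X(y)>2s-2\delta\ge s+\delta~.
\]
So the minimum defining $\varphi_{X,P}(y)$ is attained by $d(y,P)$, which proves \eqref{eq:close}.

Let $p$ and $q$ be vertices of $P$ closest to $x$ and $y$, respectively. By \eqref{eq:height},
\[
d(p,q)=|\rho(p)-\rho(q)|\le d(p,x)+|\rho(x)-\rho(y)|+d(y,q)\le2s+2\delta~.
\]
It follows that $d(x,y)\le s+(2s+2\delta)+(s+\delta)=4s+3\delta\le4\,d(x,B)+15\delta$.
\end{proof}

\begin{remark}
For $M=V$ we have $B=V$, and $\varphi$ embeds $G$ into $\ell_2$ with distortion $O(\sqrt{\log n})$. So Lemma~\ref{lem:near} by itself proves Rao's theorem \cite{Rao99}.
\end{remark}

\section{Embedding a Single Face}\label{sec:face}

Next we recall the explicit isometric embedding of a face. It is valid for all non-negative weights, and the boundary of the face need not be a simple cycle.

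\begin{lemma}\label{lem:face}
For every face $F$ and vertex $b\in F$ there is an isometric embedding $g:(F,d)\to\ell_1$ with $g(b)=\vec0$.
\end{lemma}
\begin{proof}
Let $b=p_0,p_1,\dots,p_m=p_0$ be the boundary walk of $F$, with indices taken modulo $m$. For $i\not\equiv j$ define
\[
\lambda_{ij}=\lambda_{ji}=\tfrac12\big(d(p_i,p_j)+d(p_{i+1},p_{j+1})-d(p_i,p_{j+1})-d(p_{i+1},p_j)\big)~.
\]
A shortest $p_i$--$p_j$ path and a shortest $p_{i+1}$--$p_{j+1}$ path have a common vertex. This is clear if $j\equiv i\pm1$. Otherwise their ends alternate along the walk, so the paths can be closed up by two arcs inside the face that cross exactly once. By the Jordan curve theorem the two closed curves meet again, necessarily at a vertex of both paths. Exchanging the tails of the paths at the common vertex shows that $\lambda_{ij}\ge0$.

The map $g$ has a coordinate for each pair $0\le i<j<m$. For $0\le a<m$, this coordinate of $g(p_a)$ equals $\lambda_{ij}$ if $i<a\le j$, and $0$ otherwise. In particular $g(p_0)=\vec0$. For $0\le a<c<m$, the interval $(i,j]$ contains exactly one of $a,c$ if and only if exactly one of $i,j$ lies in $[a,c-1]$. Telescoping in both indices gives
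\begin{align*}
\|g(p_a)-g(p_c)\|_1&=\sum_{i=a}^{c-1}\ \sum_{j=c}^{a+m-1}\lambda_{ij}\\
&=\tfrac12\big(d(p_a,p_c)+d(p_c,p_{a+m})-d(p_a,p_{a+m})-d(p_c,p_c)\big)=d(p_a,p_c)~.
\end{align*}
This also shows that $g$ is well defined on vertices that the walk visits more than once.
\end{proof}

\section{Collapsing a Rooted Subtree}\label{sec:collapse}

For a rooted subtree $B$, let $d_B$ be the shortest path metric of $G$ after the edges of the tree $B$ are given weight zero. Then
\begin{equation}\label{eq:collapse}
d_B(x,y)=\min\{d(x,y),\ d(x,B)+d(y,B)\}~.
\end{equation}
Indeed, a path that avoids $B$ keeps its length. Any other path keeps its length before its first visit to $B$ and after its last, and moving within $B$ is free. We now show that, once $B$ contains a few well chosen vertices, all the terminals embed isometrically with respect to $d_B$.

\begin{lemma}\label{lem:collapse}
Let $F_1,\dots,F_\gamma$ be a face cover of $K$. There is a set $M\subseteq V$ with $|M|<2\gamma$ such that, for every rooted subtree $B\supseteq M$, there is an isometric embedding $g:(K,d_B)\to\ell_1$.
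\end{lemma}
\begin{proof}
Root $T^*$ at $F_1$. For $i\ge2$, let $e_i$ be the edge of $G$ such that $e_i^*$ joins $F_i$ to its parent. Let $M$ consist of one vertex of $F_1$ and the endpoints of $e_2,\dots,e_\gamma$, and let $B\supseteq M$ be a rooted subtree. Since $e_i$ lies on $F_i$, every face of the cover contains a vertex $b_i\in B$. Moreover,
\begin{equation}\label{eq:separate}
\text{for $i\ne j$, every path from $F_i$ to $F_j$ meets $B$.}
\end{equation}
To see this, name the two faces so that $F_j$ is not a descendant of $F_i$. Then $i\ge2$, the edge $e_i^*$ separates $F_i$ from $F_j$ in $T^*$, and Fact~\ref{fact:dual} applies.

Apply Lemma~\ref{lem:face} to $G$ with the new weights. This gives isometric embeddings $g_i:(F_i,d_B)\to\ell_1$ with $g_i(b_i)=\vec0$, so that $\|g_i(x)\|_1=d_B(x,b_i)=d(x,B)$. Reserve a separate block of coordinates for each face. Assign each terminal $x$ to one face $F_i$ containing it, and let $g(x)$ be $g_i(x)$ in block $i$ and zero elsewhere. If $x$ and $y$ are assigned to the same face, then $\|g(x)-g(y)\|_1=d_B(x,y)$. If not, then
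\[
\|g(x)-g(y)\|_1=d(x,B)+d(y,B)~.
\]
This sum is at most $d(x,y)$ by \eqref{eq:separate}, and so it equals $d_B(x,y)$ by \eqref{eq:collapse}.
\end{proof}

\section{Combining the Two Embeddings: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a face cover of size $\gamma$, let $M$ be the set from Lemma~\ref{lem:collapse} and put $k=\lceil\log_22\gamma\rceil$. Lemma~\ref{lem:near} provides $B\supseteq M$ and $\varphi:V\to\R^N$. Lemma~\ref{lem:collapse} then provides $g$ for this $B$.

We move $\varphi$ into $\ell_1$ in the usual way, with pairwise independent signs. Pad $\varphi$ with zeros so that $N$ is a power of two, and let $H$ be the $N\times N$ Sylvester--Hadamard matrix. Its entries are $\pm1$ and $H^{\mathsf T}H=NI$. Every $z\in\R^N$ satisfies
\begin{equation}\label{eq:hadamard}
\|z\|_\infty\le\tfrac1N\|Hz\|_1\le\|z\|_2~.
\end{equation}
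The left inequality holds because $z=\frac1NH^{\mathsf T}(Hz)$, and the right one because $\|Hz\|_1\le\sqrt N\|Hz\|_2=N\|z\|_2$. Our embedding is
\[
f=2g\ \oplus\ \tfrac{15}{N}H\varphi~.
\]
Fix $x,y\in K$ and let $z=\varphi(x)-\varphi(y)$, so that $\|f(x)-f(y)\|_1=2\,d_B(x,y)+\frac{15}{N}\|Hz\|_1$.

\paragraph{Expansion.} By \eqref{eq:collapse}, \eqref{eq:hadamard} and the first property in Lemma~\ref{lem:near},
\[
\|f(x)-f(y)\|_1\le\big(2+15\sqrt{26k+1}\,\big)\cdot d(x,y)=O(\sqrt{\log2\gamma})\cdot d(x,y)~.
\]

\paragraph{Contraction.} If $d_B(x,y)=d(x,y)$ we are done. Otherwise $d_B(x,y)=d(x,B)+d(y,B)$, and by symmetry we may assume $d(x,B)\le d_B(x,y)/2$. By the second property in Lemma~\ref{lem:near} and by \eqref{eq:hadamard},
\[
d(x,y)\le2\,d_B(x,y)+15\|z\|_\infty\le\|f(x)-f(y)\|_1~.
\]

\paragraph{Polynomial Implementation.} Given a plane graph and a terminal set, Frederickson's algorithm \cite[Lemma 7.1]{Fre91} finds a face cover of size at most $2\gamma(G,K)$ in polynomial time. Using this cover increases $k$ by at most one. The rest of the construction computes shortest paths, dual trees and $O(kn)$ centroids, and evaluates explicit formulas. The map $\varphi$ has $O(kn)$ coordinates. The map $g$ has $O(n^2)$ coordinates, since the boundary walks have total length at most $2|E|$.
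\end{proof}

\section{Extension to All Vertices (and Proof of Corollary~\ref{cor:all})}\label{sec:extension}

The map $\varphi$ is already defined on $V$, so only $g$ has to be extended. For this we replace Lemma~\ref{lem:face} by its known stronger form, which is dual to the Okamura--Seymour theorem. The polynomial algorithm is due to Karzanov \cite{Kar90}.

\begin{theorem}[\cite{OS81,HST88,Kar90}]\label{thm:OS}
For every plane graph with non-negative weights and every face $F$, there is a $1$-Lipschitz map from the whole vertex set to $\ell_1$ that is isometric on $F$. For rational weights it can be computed in polynomial time.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
In the proof of Lemma~\ref{lem:collapse}, take $g_i:(V,d_B)\to\ell_1$ from Theorem~\ref{thm:OS}, translated so that $g_i(b_i)=\vec0$. It vanishes on $B$, since $B$ has $d_B$-diameter zero. Let $V_i$ be the union of the components of $G\setminus B$ that meet $F_i$. By \eqref{eq:separate} these sets are disjoint. For $v\in V_i$, let $g(v)$ be $g_i(v)$ in block $i$ and zero elsewhere, and send all other vertices to $\vec0$.

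An edge with an endpoint in $V_i$ has both endpoints in $V_i\cup B$, where $g$ agrees with $g_i$. Every other edge is mapped to $\vec0$. Hence $g$ is $1$-Lipschitz on $V$. Since $F_i\subseteq V_i\cup B$, it is isometric on $(K,d_B)$ as before. The map $f$ of Section~\ref{sec:main} is now defined on $V$. Its expansion bound holds for all pairs, and its contraction bound holds for pairs of terminals.
\end{proof}

\end{document}
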